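\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Strong completeness for stochastic differential equations with irregular coefficients: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of X. Chen and X.-M. Li: an elliptic SDE with locally Sobolev coefficients, subject to growth conditions at infinity, is strongly complete and its solution flow lies in $W^{1,p}_{\loc}$. The proof applies It\^o's formula to one explicit Lyapunov function for the two-point motion. It needs no Krylov estimate, no Khasminskii lemma, no solvability theory for PDEs and no approximation of the equation. The Sobolev regularity is obtained for all times.
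\end{abstract}

\section{Introduction}

Let $W_t=(W^1_t,\dots,W^m_t)$ be a Brownian motion on a filtered probability space $(\Omega,\F,(\F_t),\p)$ satisfying the usual conditions, and let $X_0,\dots,X_m$ be vector fields on $\R^d$. We consider the SDE
\begin{equation}\label{sde}
dx_t=\sum_{k=1}^m X_k(x_t)\,dW^k_t+X_0(x_t)\,dt.
\end{equation}
Its diffusion matrix is $a=\sum_{k=1}^m X_kX_k^{\top}$, and $F_t(x)$ stands for the solution starting from $x$. The SDE is called \emph{strongly complete} if these solutions do not explode and have a version such that $(t,x)\mapsto F_t(x,\omega)$ is continuous on $[0,\infty)\times\R^d$ for almost every $\omega$.

Strong completeness may fail for bounded smooth coefficients, as shown by X.-M. Li and M. Scheutzow \cite{LS}. For regular coefficients, X.-M. Li \cite{Li} derived it from growth conditions which allow the derivatives to grow logarithmically; see also S. Z. Fang, P. Imkeller and T. S. Zhang \cite{FIZ}. X. Chen and X.-M. Li \cite[Theorem 1.1]{CL} extended this to elliptic equations whose coefficients have only Sobolev regularity in a ball. They also proved that $F_t\in W^{1,p}_{\loc}$ almost surely, for each $t$ up to a time depending on $p$. Their proof truncates and mollifies the coefficients, bounds the approximating derivative flows by Krylov's estimate, and passes to the limit by tightness and pathwise uniqueness.

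The closest earlier work, and the simplest earlier proof known to us, is that of L. Xie and X. C. Zhang \cite[Theorem 1.2]{XZ}. Their theorem has no restriction on time, and it admits time-dependent coefficients and discontinuous drifts. They estimate $F_t(x)-F_t(x')$ directly, which leads to exponential moments of a singular additive functional. These are obtained from two Krylov estimates, negative moments of $\det a(F_t(x))$, the Markov property and a local Khasminskii lemma \cite[Lemmas 2.3, 2.4, 3.2--3.4]{XZ}. Local well-posedness is taken from earlier work of X. C. Zhang, see \cite{Z}. The later result of W. Ye \cite{Ye} also rests on the estimates of Krylov and Khasminskii, together with Zvonkin's transformation. A recent account of the subject is in X.-M. Li and K. Ying \cite[Section 2]{LY}.

Our purpose is to prove the theorem of Chen and Li without any of these tools. As in \cite{CL}, put
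\[
K_p(x):=\sup_{|\xi|=1}\Big\{2p\langle DX_0(x)\xi,\xi\rangle+(2p-1)p\sum_{k=1}^m|DX_k(x)\xi|^2\Big\},
\]
and identify a vector field in $W^{1,q}_{\loc}$, $q>d$, with its continuous representative.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(1)] The matrix $a(x)$ is positive definite for every $x\in\R^d$.
\item[(2)] For each $p>0$ there is a constant $C(p)$ with
\[
p\sum_{k=1}^m|X_k(x)|^2+\langle x,X_0(x)\rangle\le C(p)(1+|x|^2),\qquad x\in\R^d.
\]
\item[(3)] For some $q>d$, $X_0\in W^{1,q}_{\loc}(\R^d;\R^d)$ and $X_1,\dots,X_m\in W^{1,2q}_{\loc}(\R^d;\R^d)$.
\item[(4)] There is $R_1>0$, and for each $p>1$ a constant $C(p)$, with
\[
K_p(x)\le C(p)\log(1+|x|^2)\qquad\text{for almost every $x$ with }|x|>R_1.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. Then \eqref{sde} has a unique strong solution from each initial point and is strongly complete. Outside a single null set, $F_t(\cdot,\omega)\in W^{1,p}_{\loc}(\R^d;\R^d)$ for all $t\ge0$ and all $0<p<\infty$.
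\end{theorem}

Each part of Assumption \ref{ass} follows from the part of \cite[Assumption 1.1]{CL} with the same number: in the notation used there, take $y=0$ in (2) and $q=\min(p_3/2,p_4)$ in (3). So Theorem \ref{main} contains \cite[Theorem 1.1]{CL}. We do not need the local exponential integrability of $K_p$, or the polynomial bounds on $a^{-1}$, $X_k$ and $DX_k$, which are assumed there.

Here is the idea of the proof. Let $x_t$ and $x_t+v_t$ be two solutions. The growth rate of $|v_t|^p$ has a singular part, which comes from the ball where the coefficients are irregular, and a logarithmic part, which comes from infinity. We cancel both by using the Lyapunov function
\begin{equation}\label{V}
V(t,x,v)=|v|^p\,e^{-u(x,v)}\,(1+|x|^2)^{N(T-t)}.
\end{equation}
The last factor absorbs the logarithm. The singular part is absorbed by a bounded function $u$, which is essentially a Newtonian potential smoothed at the scale $|v|$. We need only an inequality for $u$, and not an equation, so $u$ can be written down and checked by differentiation.

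Several ingredients are borrowed. Deducing Sobolev regularity from the two-point motion is the approach of \cite{XZ}, and Lyapunov functions for the two-point generator appear in S. Cox, M. Hutzenthaler and A. Jentzen \cite{CHJ}. Bounding increments by maximal functions is standard \cite{H,CD,Z,CJ}. Trading a singular term for a potential is the idea behind A. K. Zvonkin's transformation \cite{Zv} and the It\^o--Tanaka trick of \cite{FGP}. Freezing the coefficients at the pole of a kernel is Levi's parametrix device (see \cite{BP} for a probabilistic use), and radial comparison with the Newtonian kernel is classical, see D. Gilbarg and J. Serrin \cite{GS} and R. F. Bass \cite{B}. The step we have not found in the literature is to smooth the kernel by the distance between the two solutions, which makes the potential part of a two-point Lyapunov function.

Section \ref{s-ex} gives an example. In Section \ref{s-inc} we estimate the increments of the coefficients, and in Section \ref{s-u} we construct $u$. It\^o's formula is applied to \eqref{V} in Section \ref{s-two}, and Section \ref{s-proof} completes the proof. Besides It\^o calculus we quote only Morrey's inequality, the Hardy--Littlewood maximal theorem and Kolmogorov's continuity criterion. The theorems of Skorohod and Yamada--Watanabe serve only for the existence of a strong solution, which is a standing hypothesis in \cite{CL}.

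\medskip
Notation. $B(x,r)$ is the open ball, $B_r=B(0,r)$, and $A_rf(x)$ is the mean of $f$ over $B(x,r)$. We write
\[
\Lambda(x):=\log(1+|x|^2),\qquad \delta_k=\delta_k(x,v):=X_k(x+v)-X_k(x).
\]
Positive constants $c,C$ may change from line to line. They depend on the coefficients and on the data fixed in the statement being proved. Assumption \ref{ass} is in force from Section \ref{s-inc} on.

\section{An example}\label{s-ex}

The following example, which is not used later, shows that Assumption \ref{ass} is strictly weaker than the assumption in \cite{CL}.

\begin{example}
Let $m=d$, let $e_1,\dots,e_d$ be the standard basis, and let $\chi\ge0$ be smooth, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Put $X_0=0$ and $X_k(x)=(1+\chi(x)|x|^{2/3})e_k$. Assumption \ref{ass} holds with $R_1=2$ and any $q\in(d,3d/2)$. On $B_1$ we have $K_p(x)=\frac49d(2p-1)p\,|x|^{-2/3}$, so $e^{\kappa K_p}$ is not locally integrable for any $\kappa>0$ and $p>1$.
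\end{example}

\section{An estimate for the increments of the coefficients}\label{s-inc}

We recall two facts. Morrey's inequality \cite[Section 5.6.2]{Ev} states that, for $s>d$ and $f\in W^{1,s}_{\loc}(\R^d)$,
\begin{equation}\label{morrey}
|f(x+v)-f(x)|\le C(d,s)\,|v|\,\big(A_{2|v|}(|Df|^s)(x)\big)^{1/s},\qquad x\in\R^d,\ v\ne0.
\end{equation}
In particular all the $X_k$ are locally H\"older continuous with exponent $\alpha:=1-d/q\in(0,1)$. The maximal theorem \cite[Chapter I]{St} states that $Mf:=\sup_{r>0}A_r|f|$ belongs to $L^\gamma(\R^d)$ whenever $f$ does and $\gamma>1$.

The counterpart of $K_p$ for increments is
\[
h_p(x,v):=\frac1{|v|^2}\Big(2p\langle\delta_0,v\rangle+(2p-1)p\sum_{k=1}^m|\delta_k|^2\Big),\qquad v\neq0.
\]

\begin{lemma}\label{lem-inc}
For each $p>1$ there are a constant $N>0$ and a non-negative $g\in L^q(\R^d)$ with bounded support such that
\[
h_p(x,v)\le A_{|v|}g(x)+N\Lambda(x),\qquad x\in\R^d,\ 0<|v|\le1.
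\]
\end{lemma}

\begin{proof}
Fix $v$ and consider first $|x|>R_1+1$. For almost every such $x$ we have $\delta_k=\int_0^1DX_k(x+\theta v)v\,d\theta$, so Jensen's inequality and Assumption \ref{ass}(4) give
\[
h_p(x,v)\le\int_0^1K_p(x+\theta v)\,d\theta\le N\Lambda(x),
\]
with $N$ independent of $v$. By continuity, $h_p(x,v)\le N\Lambda(x)$ for all $|x|>R_1+1$.

Now let $|x|\le R_1+1$. Choose $s\in(d,q)$ and put
\[
G:=\Big(|DX_0|+\sum_{k=1}^m|DX_k|^2\Big)\one_{B_{R_1+3}}\in L^q(\R^d).
\]
Apply \eqref{morrey} with exponent $s$ to $X_0$, and with exponent $2s$ to $X_1,\dots,X_m$. For every $y\in B(x,|v|)$ we have $B(x,2|v|)\subset B(y,3|v|)$, and therefore
\[
h_p(x,v)\le C\big(A_{2|v|}(G^s)(x)\big)^{1/s}\le C_1\big(M(G^s)(y)\big)^{1/s}.
\]
Averaging over these $y$ gives the claim with $g:=C_1(M(G^s))^{1/s}\one_{B_{R_1+2}}$. This function is in $L^q$ by the maximal theorem with $\gamma=q/s$.
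\end{proof}

\section{Construction of the potential}\label{s-u}

If $x_t$ and $x_t+v_t$ solve \eqref{sde}, then $(x_t,v_t)$ solves the SDE on $\R^{2d}$ with vector fields $\hat X_k(x,v):=(X_k(x),\delta_k(x,v))$. For a function $f(x,v)$ we set
\[
\cL f:=Df(\hat X_0)+\frac12\sum_{k=1}^mD^2f(\hat X_k,\hat X_k),\qquad
\Gamma(f):=\sum_{k=1}^m|Df(\hat X_k)|^2.
\]
The next lemma is the only place where ellipticity is used.

\begin{lemma}\label{lem-u}
Let $g\in L^q(\R^d)$ be non-negative and vanish outside $B_R$. There is a smooth function $u$ on $\{(x,v):v\ne0\}$ such that, for $x\in\R^d$ and $0<|v|\le1$,
\begin{gather}
\cL u(x,v)\ge A_{|v|}g(x)-C,\label{u1}\\
|u|+|Du|+|v|\,|D^2u|+\Gamma(u)\le C.\label{u2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The kernel.} Let $\beta:=\alpha/2$. For $(z,v)\in\R^{2d}$ with $v\neq0$ put
\[
r:=\sqrt{|z|^2+|v|^2},\qquad \phi(z,v):=\int_1^r\rho^{1-d}(1+\rho^\beta)\,d\rho.
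\]
Then $D\phi=(r^{-d}+r^{\beta-d})(z,v)$, and for $r$ in a bounded range
\begin{equation}\label{phi1}
|\phi|+|D\phi|+r|D^2\phi|\le Cr^{1-d}.
\end{equation}
The identity $\operatorname{div}_z(r^{\gamma-d}z)=\gamma r^{\gamma-d}+(d-\gamma)|v|^2r^{\gamma-d-2}$, used with $\gamma=0$ and $\gamma=\beta$, shows that
\begin{equation}\label{phi2}
\Delta_z\phi\ge|v|^2r^{-d-2}+\beta r^{\beta-d}.
\end{equation}
The first term on the right will produce the mean of $g$. The second will absorb the error made in freezing the coefficients.

\emph{Freezing.} For $y\in B_R$ define
\[
\phi_y(x,v):=\phi(z,v),\qquad z=a(y)^{-1/2}(x-y).
\]
Let $x\in B_{R+2}$ and $0<|v|\le1$. Since $a$ is continuous and positive definite, $a$ and $a^{-1}$ are bounded on $B_R$. Hence, uniformly in $y$, the quantity $r$ is bounded and comparable to $|x-y|+|v|$, and \eqref{phi1} holds for $\phi_y$. By the choice of $z$ and by H\"older continuity, the vectors $Y_k:=(X_k(y),0)$ satisfy
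\[
\sum_{k=1}^mD^2\phi_y(Y_k,Y_k)=\Delta_z\phi,\qquad |\hat X_k(x,v)-Y_k|\le Cr^\alpha.
\]
Replacing $\hat X_k$ by $Y_k$ in the second order part of $\cL\phi_y$ thus changes it by at most $Cr^{\alpha-d}$. The first order part is bounded by $Cr^{1-d}\le Cr^{\alpha-d}$. So \eqref{phi2} gives
\[
\cL\phi_y\ge\tfrac12|v|^2r^{-d-2}+\big(\tfrac\beta2r^{\beta-d}-Cr^{\alpha-d}\big).
\]
As $\beta<\alpha$, the bracket is positive for small $r$, and is therefore bounded below. If $|x-y|<|v|$ then $r\le C|v|$. It follows that
\begin{equation}\label{phi3}
\cL\phi_y(x,v)\ge c\,\frac{\one_{B(x,|v|)}(y)}{|B(x,|v|)|}-C.
\end{equation}

\emph{Integration.} With $c$ as in \eqref{phi3}, let
\[
U(x,v):=\frac1c\int_{B_R}\phi_y(x,v)\,g(y)\,dy.
\]
Since $r\ge|v|$, this function is smooth on $\{v\ne0\}$ and may be differentiated under the integral. For $x\in B_{R+2}$ and $0<|v|\le 1$, \eqref{phi3} gives $\cL U\ge A_{|v|}g(x)-C$, and \eqref{phi1} gives
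\[
|U|+|DU|+|v|\,|D^2U|\le C\int_{B_R}|x-y|^{1-d}g(y)\,dy\le C\|g\|_{L^q}.
\]
The last step is H\"older's inequality, since $q>d$ means $(d-1)\frac q{q-1}<d$.

Finally put $u(x,v):=\chi(x)U(x,v)$, where $\chi\in C_c^\infty(B_{R+2})$, $0\le\chi\le1$ and $\chi=1$ on $B_{R+1}$. The $\hat X_k$ are bounded for $x\in B_{R+2}$, $|v|\le1$. Hence \eqref{u2} holds, and $\cL u\ge\chi\cL U-C$. This proves \eqref{u1}, because $A_{|v|}g$ vanishes outside $B_{R+1}$.
\end{proof}

\section{The two-point motion}\label{s-two}

Differentiating $\Lambda$ and using Assumption \ref{ass}(2), we find for every $\mu\ge0$ that
\begin{equation}\label{Lam}
\cL\Lambda+\mu\Gamma(\Lambda)\le\frac{2\langle x,X_0(x)\rangle+(1+4\mu)\sum_{k=1}^m|X_k(x)|^2}{1+|x|^2}\le C(\mu).
\end{equation}
In particular no solution of \eqref{sde} explodes. Indeed, if $\tau_n$ is its exit time from $B_n$, It\^o's formula gives $\log(1+n^2)\,\p(\tau_n\le t)\le\Lambda(x_0)+Ct$.

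\begin{proposition}\label{prop}
Let $p>2$ and $T,R>0$. There is a constant $C$ such that any two solutions $x_t,x_t'$ of \eqref{sde}, driven by the same Brownian motion and starting from points $x_0,x_0'\in B_R$, satisfy
\begin{equation}\label{two}
\E\Big(1\wedge\sup_{t\le T}|x'_t-x_t|^p\Big)\le C|x_0'-x_0|^p.
\end{equation}
\end{proposition}

\begin{proof}
Take $g$ and $N$ from Lemma \ref{lem-inc}, and then $u$ from Lemma \ref{lem-u}. Define $V$ by \eqref{V} for $v\neq0$, and set $V(t,x,0)=0$. By \eqref{u2}, as $v\to0$ we have $|V|+|\partial_tV|=O(|v|^p)$, $|DV|=O(|v|^{p-1})$ and $|D^2V|=O(|v|^{p-2})$, locally uniformly in $(t,x)$. Since $p>2$, it follows that $V\in C^{1,2}([0,T]\times\R^{2d})$ and that these derivatives vanish at $v=0$.

For $0<|v|\le1$ write $V=e^f$, where $f=\ell-u+\lambda\Lambda$ with $\ell:=p\log|v|$ and $\lambda:=N(T-t)\in[0,NT]$. Direct differentiation gives
\[
\cL\ell+\Gamma(\ell)=p\frac{\langle\delta_0,v\rangle}{|v|^2}+\sum_{k=1}^m\Big(\frac p2\frac{|\delta_k|^2}{|v|^2}+(p^2-p)\frac{\langle\delta_k,v\rangle^2}{|v|^4}\Big)\le\frac12h_p(x,v).
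\]
Moreover $\frac12\Gamma(f)\le\Gamma(\ell)+2\Gamma(u)+2\lambda^2\Gamma(\Lambda)$. The two lemmas and \eqref{Lam} with $\mu=2NT$ now yield
\begin{align*}
\frac{(\partial_t+\cL)V}{V}&=\partial_tf+\cL f+\tfrac12\Gamma(f)\\
&\le-N\Lambda+\big(\cL\ell+\Gamma(\ell)\big)+\big(-\cL u+2\Gamma(u)\big)+\lambda\big(\cL\Lambda+2\lambda\Gamma(\Lambda)\big)\\
&\le-N\Lambda+\big(A_{|v|}g+N\Lambda\big)+\big(-A_{|v|}g+C\big)+C=:C_0.
\end{align*}
Thus $(\partial_t+\cL)V\le C_0V$ for all $|v|\le1$, with $C_0$ a constant.

Put $v_t:=x'_t-x_t$ and $S:=\sup_{t\le T}|v_t|$. For $|v_0|<\eta\le1$ let $\tau:=T\wedge\inf\{t:|v_t|\ge\eta\}$. By It\^o's formula, the process $e^{-C_0t}V(t,x_t,v_t)$ stopped at $\tau$ is a non-negative local supermartingale, hence a supermartingale. Since $u$ is bounded, its initial value is at most $C|v_0|^p$, and its final value is at least $c\eta^p$ on $\{S\ge\eta\}$. Therefore
\[
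\p(S\ge\eta)\le C\big(|v_0|/\eta\big)^p,\qquad |v_0|<\eta\le1.
\]
If $v_0=0$ this gives $S=0$ almost surely, and if $|v_0|\ge1$ then \eqref{two} is trivial. Otherwise we use the last bound with $p+1$ in place of $p$:
\[
\E(1\wedge S^p)=\int_0^1p\eta^{p-1}\p(S\ge\eta)\,d\eta\le|v_0|^p+C|v_0|^{p+1}\int_{|v_0|}^1\frac{d\eta}{\eta^2}\le C|v_0|^p.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

\emph{Existence and uniqueness.} An SDE with continuous coefficients has a weak solution up to its explosion time \cite[Chapter IV, Theorem 2.3]{IW}, and we have seen that this time is infinite. Proposition \ref{prop} with $x_0=x_0'$ gives pathwise uniqueness. By the Yamada--Watanabe theorem \cite[Chapter IV, Theorem 1.1]{IW}, these two facts imply that there is a unique strong solution $F_t(x)$.

\medskip
\emph{Strong completeness.} Kolmogorov's criterion \cite[Theorem 3.23]{Ka} says that a process $(Z_x)_{x\in\R^d}$ with values in a complete separable metric space $(E,\varrho)$ has a continuous version if, for some $p>d$, a bound $\E\varrho(Z_x,Z_{x'})^p\le C|x-x'|^p$ holds on each bounded set. Take $E=C([0,T];\R^d)$ with the metric
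\[
\varrho(w,w'):=1\wedge\sup_{t\le T}|w_t-w'_t|.
\]
By Proposition \ref{prop} with $p>\max(d,2)$, the criterion applies to $Z_x=F_\cdot(x)$. The versions obtained for different integers $T$ are consistent outside a null set, since they are continuous and agree almost surely at rational $x$. They define a version of $F$ which is continuous on $[0,\infty)\times\R^d$. We work with this version from now on.

\medskip
\emph{Sobolev regularity.} Fix integers $p>2$ and $T,R\ge1$, and a standard basis vector $e_i$. Let
\[
J_n:=n^p\int_{B_R}\varrho\big(F_\cdot(x+e_i/n),F_\cdot(x)\big)^p\,dx.
\]
Proposition \ref{prop} gives $\sup_n\E J_n<\infty$. By Fatou's lemma, $J:=\liminf_nJ_n$ is finite almost surely. Fix $\omega$ for which $J<\infty$ and $F$ is continuous. Since $F$ is uniformly continuous on $[0,T]\times B_{R+1}$, the truncation at $1$ in $J_n$ has no effect for large $n$. Hence, for every $t\le T$ and $\psi\in C_c^\infty(B_R)$, H\"older's inequality gives
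\[
\Big|\int F_t\,\partial_i\psi\,dx\Big|=\lim_{n\to\infty}\Big|\int n\big(F_t(x+e_i/n)-F_t(x)\big)\psi(x)\,dx\Big|\le J^{1/p}\,\|\psi\|_{L^{p/(p-1)}}.
\]
By duality, the distributional derivative $\partial_iF_t(\cdot,\omega)$ belongs to $L^p(B_R;\R^d)$ for every $t\le T$. There are countably many choices of $(p,T,R,i)$, so one null set serves for all of them. Integrability on $B_R$ passes to all smaller positive exponents, and the proof is complete. \qed

\end{document}
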